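\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\def\Z{\mathbb{Z}}
\def\A{\mathbb{A}}
\def\GCS{{\sf GCS}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\sc Proof}:}{\hfill$\Box$\par\medskip}
\newenvironment{proofof}[1]{\noindent{\sc Proof of #1}:}{\hfill$\Box$\par\medskip}

\title{Centralisers and free subgroups in groups with growing
context-sensitive word problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in a group with growing context-sensitive word problem, a set
of elements of length at most $n$ has finite centraliser as soon as its size
exceeds a fixed power of $n$. We bound the order of the centraliser, and show
that the bound is optimal up to the value of an exponent. This strengthens the
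criteria of Holt, Rees and Shapiro in~\cite{HRS}. We also prove that such a
group has the rapid decay property, and is either virtually nilpotent or
contains a Morse free subgroup of rank two. In particular, the finitely
generated amenable groups with growing context-sensitive word problem are
exactly the virtually nilpotent ones.
\end{abstract}

\section{Introduction}

Our aim is to find the best possible form of the criteria given in~\cite{HRS}
for a finitely generated group not to have growing context-sensitive word
problem. We call a group that does have such a word problem a \GCS\ {\em group}.

Goodman and Shapiro~\cite{GS} generalised Dehn's algorithm by allowing
auxiliary letters. The resulting {\em Cannon's algorithms} solve the word
problem in virtually nilpotent groups, in finitely generated subgroups of
hyperbolic groups, and in many relatively hyperbolic groups. Holt, Rees and
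Shapiro~\cite{HRS} identified the \GCS\ groups as those with a
non-deterministic Cannon's algorithm, and noted that they include all of these
examples.

In the other direction, Kambites and Otto~\cite{KO} showed that
$F_2\times F_2$ is not a \GCS\ group. The strongest general obstructions known
to us are Theorems~1 and~2 of~\cite{HRS}, which extend Theorems~7.1 and~7.2
of~\cite{GS} to the non-deterministic case. They exclude a group whose ball of
radius $n$ contains commuting subsets $S_1(n)$ and $S_2(n)$, provided either
that both are exponentially large for infinitely many $n$, or that for all
large $n$ the first is exponentially large and the second is at least linearly
large. (The abstract of~\cite{GS} speaks of an infinite subgroup commuting with
one of exponential growth; the linear lower bound is automatic for an infinite
finitely generated subgroup.)

Throughout, $G$ is generated by a finite set $X=X^{-1}$, $|g|$ is the word
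length of $g$, and $B(n)=\{g:|g|\le n\}$. We write $C_G(S)$ for the centraliser
of $S$, and take logarithms to base~2. Our main result is the following.

\begin{theorem}\label{thm:cent}
Let $G$ be a \GCS\ group. There is a constant $C$ such that, whenever $n\ge2$,
$S\subseteq B(n)$ and $|S|\ge n^C$, the centraliser of $S$ is finite and
\[ |C_G(S)|\le\Big(2+\frac{n}{\log|S|}\Big)^{C}. \]
\end{theorem}

This has the following immediate consequence. Its case (1) already contains
both theorems of~\cite{HRS}.

\begin{corollary}\label{cor:crit}
Suppose that, for infinitely many $n$, there are sets $S_1(n)\subseteq B(n)$
and $S_2(n)\subseteq G$ that commute elementwise, and that along these values
of $n$ either
\begin{enumerate}
\item[(1)] $|S_1(n)|\ge\alpha_0\alpha_1^n$ for constants $\alpha_0>0$,
$\alpha_1>1$, and $|S_2(n)|\to\infty$; or
\item[(2)] $\log|S_i(n)|/\log n\to\infty$ for $i=1,2$.
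\end{enumerate}
Then $G$ is not a \GCS\ group. In particular, no infinite subset of a \GCS\
group commutes with a subset of superpolynomial growth.
\end{corollary}

The groups $\Z^d$ show that the polynomial threshold in Theorem~\ref{thm:cent}
is needed. One might hope that the centraliser has order bounded by a constant
once that threshold is passed. This is false, and the bound is of the right
form throughout its range.

\begin{theorem}\label{thm:sharp}
There is a 4-generator \GCS\ group $G$ such that, for all integers $n,h$ with
$1\le h\le n/128$, there is a set $S\subseteq B(n)$ with $|S|=2^h$ and
$|C_G(S)|\ge(n/8h)^{1/2}$.
\end{theorem}

Our method also gives obstructions that involve no commuting sets. A subgroup
$F$ is {\em Morse} in $G$ if, for each $K$, the $(K,K)$-quasi-geodesics of $G$
with endpoints in $F$ stay uniformly close to $F$. The group $G$ has the
{\em rapid decay property}~\cite{Jol} if, for functions $f$ supported on
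$B(n)$, the norm $\|f\|_{\rm op}$ of convolution by $f$ on $\ell^2(G)$ is at
most $\|f\|_2$ times a fixed polynomial in $n$.

\begin{theorem}\label{thm:free}
Under the hypotheses of Theorem~\ref{thm:cent}, $\langle S\rangle$ contains a
free subgroup of rank two that is undistorted and Morse in $G$.
\end{theorem}

\begin{theorem}\label{thm:rd}
Every \GCS\ group has the rapid decay property.
\end{theorem}

\begin{corollary}\label{cor:tits}
If a \GCS\ group $G$ is not virtually nilpotent, then $G$, and indeed every
infinite normal subgroup of $G$, contains a free subgroup of rank two that is
undistorted and Morse in $G$.
\end{corollary}

So a finitely generated group that is amenable, or satisfies a law, or is a
direct product of two infinite groups, is a \GCS\ group if and only if it is
virtually nilpotent. No group of intermediate growth and no infinite torsion
group is a \GCS\ group. Furthermore, a group with an infinite, undistorted,
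Morse free subgroup has cut points in all of its asymptotic
cones~\cite[Proposition~3.24]{DMS}. This excludes, for instance, all cocompact
lattices in ${\rm SL}_d(\mathbb R)$ with $d\ge3$.

We do not obtain a classification of \GCS\ groups. In particular, we have not
decided whether one that is not virtually nilpotent must be acylindrically
hyperbolic.

In Section~\ref{sec:diag} we show that the loops in a \GCS\ group can be lifted
to a hyperbolic graph, in such a way that few group elements are represented by
short chords. The idea of cutting derivations along short paths and splicing
the parts is not new: see Dahlhaus and Warmuth~\cite{DW}, Jurdzi\'nski and
Lory\'s~\cite{JL}, and the splitting paths of~\cite{GS,HRS}. The gain here
comes from combining it with the hyperbolicity of the derivation diagrams. In
Section~\ref{sec:without} we deduce Theorems~\ref{thm:cent}, \ref{thm:free}
and~\ref{thm:rd} and Corollary~\ref{cor:tits}, and in Section~\ref{sec:with}
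we prove Theorem~\ref{thm:sharp}.

\section{Growing context-sensitive languages and hyperbolic graphs}
\label{sec:diag}

A grammar is {\em growing context-sensitive} if its start symbol occurs on no
right hand side, and every production whose left hand side is not the start
symbol strictly increases length. Let $G$ be a \GCS\ group; this property does
not depend on $X$~\cite{HRS}. Reading the productions backwards, we obtain a
finite alphabet $\A\supseteq X$, a finite set of {\em rules} $u\to v$ with
$|u|>|v|\ge1$, and a finite set $\mathcal F$ of non-empty words, such that a
non-empty word $w\in X^*$ represents the identity if and only if $w\to^*w'$ for
some $w'\in\mathcal F$. Let $W$ bound the lengths of the words in the rules and
in $\mathcal F$.

The following proposition contains everything that we shall use about \GCS\
groups. Consecutive vertices of a path in $Y$ are equal or adjacent, and $d$ is
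the path metric of $Y$.

\begin{proposition}\label{prop:lift}
There are a Gromov hyperbolic graph $Y$, a constant $\lambda\ge2$, and a
function $\ell:G\to\{0,1,2,\dots\}$ with $\ell(1)=0$, $\ell(g^{-1})=\ell(g)$
and $\ell(gg')\le\ell(g)+\ell(g')$, such that
\begin{enumerate}
\item[(1)] for each $k\ge0$, at most $\lambda^k$ elements satisfy
$\ell(g)\le k$; and
\item[(2)] for each closed edge path $g_0,\dots,g_N=g_0$ in the Cayley graph of
$G$, there is a closed path $x_0,\dots,x_N=x_0$ in $Y$ with
$\ell(g_i^{-1}g_j)\le d(x_i,x_j)$ for all $i,j$.
\end{enumerate}
\end{proposition}

We call the path in (2) a {\em lift}. No action of $G$ on $Y$ is asserted, and
the lifts of different closed paths are unrelated.

For the proof we use a directed form of Remmers' semigroup
diagrams~\cite{Rem}. A {\em diagram} is a finite connected graph embedded in
the oriented sphere, with edges directed and labelled by $\A$. One face is the
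{\em outer face}, and the others are {\em cells}. We require the following.
\begin{enumerate}
\item[(D1)] Each cell has boundary walk $pq^{-1}$, where $p$ and $q$ are
directed paths, its {\em top} and {\em bottom}, whose labels are the left and
right hand sides of a rule. The cell lies to the right of $p$ and to the left
of $q$.
\item[(D2)] The outer face has boundary walk $PQ^{-1}$, where $P$ and $Q$ are
non-empty directed paths from a vertex $\iota$ to a vertex $\tau$, the
{\em top} and {\em bottom} of the diagram. The outer face lies to the left of
$P$ and to the right of $Q$.
\item[(D3)] Every vertex other than $\iota$ has an incoming edge, and every
vertex other than $\tau$ has an outgoing edge.
\end{enumerate}

\begin{lemma}\label{lem:diag}
A diagram has no directed cycle. For non-empty words $w,w'$, we have
$w\to^*w'$ if and only if some diagram has top labelled $w$ and bottom labelled
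$w'$.
\end{lemma}

\begin{proof}
Suppose that there is a simple directed cycle, of length $n$. It bounds a disc
that avoids the outer face and has, say, $V$ interior vertices, $E$ interior
edges and $\Phi$ cells, where $V-E+\Phi=1$. Call a corner of a cell
{\em straight} if it lies between an incoming and an outgoing edge. Each cell
has exactly two corners that are not straight, so the disc has
$2E+n-2\Phi=n+2V-2$ straight corners. But it has at least one at each boundary
vertex and, by (D3), at least two at each interior vertex. This contradiction
proves the first statement. It follows from (D3) that every vertex lies on a
directed path from $\iota$ to $\tau$.

A derivation gives a diagram: start with a path labelled $w$, and attach one
cell to the bottom for each application of a rule.

Conversely, given a diagram, write $\pi\prec\pi'$ if the bottom of the cell
$\pi$ shares an edge with the top of the cell $\pi'$. A shortest cycle of this
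relation would give a simple closed curve that avoids the vertices and the
outer face, and crosses edges only from left to right. The side of the curve
not containing the outer face would contain a vertex. A directed path from
$\iota$ to $\tau$ through that vertex would cross the curve in both directions,
which is impossible.

So we can list the cells as $\pi_1,\dots,\pi_T$ in an order extending $\prec$.
Let $E_t$ be the set of edges whose left face is the outer face or one of
$\pi_1,\dots,\pi_t$, and whose right face is not one of $\pi_1,\dots,\pi_t$.
Then $E_0$ and $E_T$ are the edge sets of $P$ and $Q$, and $E_t$ is obtained
from $E_{t-1}$ by exchanging the top of $\pi_t$ for its bottom. Since there are
no directed cycles, we see by induction that $E_{t-1}$ forms a directed path
from $\iota$ to $\tau$ with the top of $\pi_t$ as a subpath. The labels of
these paths form a derivation.
\end{proof}

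Consider a diagram whose top is labelled $w_1w_2w_3\in X^*$, with $w_2$
non-empty, and whose bottom is labelled by a word of $\mathcal F$. A {\em cut}
for $w_2$ is a simple path $c$, not necessarily directed, from the first to the
last vertex of the subpath labelled $w_2$. Draw an auxiliary arc $e$ in the
outer face, alongside that subpath, joining the same two vertices. The simple
closed curve $c\cup e$ divides the sphere into two closed discs. The
{\em inner} disc is the one containing the region between $e$ and the subpath.

The {\em type} of $c$ records the labels and directions of its edges, in order.
It also records, for each vertex of $c$, whether the inner disc contains an
edge of the diagram entering that vertex, and whether it contains one leaving
it. There are at most $4(8|\A|)^k$ types of cuts of length $k$.

\begin{lemma}\label{lem:splice}
If $w_2$ and $w_2'$ have cuts of the same type, in the same or different
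diagrams, then they represent the same element of $G$.
\end{lemma}

\begin{proof}
Replace the inner disc of the first cut by that of the second, gluing along
$c\cup e$, and delete $e$. The result satisfies (D1) and (D2), with the same
bottom as before and with top labelled $w_1w_2'w_3$. The ends of the top of the
second diagram are not interior to its inner disc, so (D3) holds at the
vertices interior to either disc. It holds on $c$ because the types agree. By
Lemma~\ref{lem:diag}, $w_1w_2'w_3=_G1=_Gw_1w_2w_3$.
\end{proof}

\begin{proofof}{Proposition~\ref{prop:lift}}
For each non-empty word $w$ representing the identity, choose a diagram with
top labelled $w$ and bottom labelled by a word of $\mathcal F$. Let $Y_0$ be
the graph obtained by identifying the vertices $\iota$ of all these diagrams.

A simple closed path of length $n$ in a diagram encloses at most $n$ cells.
Indeed, when we sum the length of the top minus the length of the bottom over
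the enclosed cells, each cell contributes at least 1, while the interior edges
cancel. Cells have perimeter at most $2W$. So $Y_0$ satisfies a linear
isoperimetric inequality, and is hyperbolic by~\cite[III.H.2.9]{BH}. Form $Y$
by joining any two vertices at distance at most $W+1$ in $Y_0$. It is
quasi-isometric to $Y_0$, and hence hyperbolic.

Given a closed path of length $N\ge1$ with label $w$, let $x_0,\dots,x_{N-1}$
be the first $N$ vertices of the top of the diagram for $w$, and put $x_N=x_0$.
This is a closed path in $Y$, because the bottom has length at most $W$. Paths
of length zero lift to a point.

Let $A_k$ be the set of all elements $g_i^{-1}g_j$ that arise, for any closed
path, with $d(x_i,x_j)\le k$. These sets are symmetric, $A_0=\{1\}$, and their
union is $G$. If $1\ne g\in A_k$, then $g$ or $g^{-1}$ is represented by a
subword with a cut of length at most $(W+1)k$. So Lemma~\ref{lem:splice} gives
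$|A_k|\le\lambda_0^k$ for some constant $\lambda_0\ge1$.

Define $\ell(g)$ to be the least value of $k_1+\dots+k_r$ for which
$g\in A_{k_1}\cdots A_{k_r}$. Then (2) holds. There are $2^k$ sequences of
positive integers with sum at most $k$, so (1) holds with
$\lambda=2\lambda_0$.
\end{proofof}

Fix an integer $\delta\ge1$ such that geodesic triangles in $Y$ are
$\delta$-slim, and Gromov products satisfy
$(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta$. We need the following standard
fact~\cite[III.H.1.6]{BH}, and an averaged version of it.
\begin{enumerate}
\item[(H)] If $p$ is a path of length at most $N$, where $N\ge1$, then every
point of a geodesic joining its ends is within $\delta\log N+2$ of a vertex of
$p$.
\end{enumerate}
For a positive integer $T$, put $r(T)=\delta\lceil\log T\rceil+2\delta+2$.

\begin{lemma}\label{lem:most}
Let $p$ be a path in $Y$ of length at most $N$, and $\gamma$ a geodesic joining
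its ends. Then all but at most $9\delta(N/T+2)$ vertices of $\gamma$ are within
$r(T)$ of a vertex of $p$.
\end{lemma}

\begin{proof}
Divide $p$ into subpaths of length at most $T$ by at most $N/T+2$ vertices
$z_j$, including its ends. Let $y_j$ be a vertex of $\gamma$ nearest to $z_j$.
Each $y_j$ is within $4\delta$ of at most $9\delta$ vertices of $\gamma$. Let
$y$ be a vertex of $\gamma$ that is more than $4\delta$ from every $y_j$.

For some $j$, the vertex $y$ lies between $y_j$ and $y_{j+1}$. It is therefore
within $2\delta$ of one of the geodesics $[y_j,z_j]$, $[z_j,z_{j+1}]$,
$[z_{j+1},y_{j+1}]$. A point of $[y_j,z_j]$ within $2\delta$ of $y$ would be
within $2\delta$ of $y_j$, by the choice of $y_j$. This excludes the first
geodesic, and similarly the third. Now apply (H) to the second.
\end{proof}

\section{Groups without growing context-sensitive word problem}
\label{sec:without}

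In this section $G$ is a \GCS\ group, and $Y$, $\ell$, $\lambda$, $\delta$ are
as above. We begin with rapid decay, on which the other results depend. The use
of approximate centres of triangles for this purpose is due to earlier authors;
see~\cite{CR,DS} and the survey~\cite{Sapir}.

\medskip
\begin{proofof}{Theorem~\ref{thm:rd}}
We first show that there is a constant $C_0$ such that, for $n\ge1$ and
non-negative functions $f_1,f_2,f_3$ supported on $B(n)$,
\begin{equation}\label{eq:tri}
\sum_{g_1g_2g_3=1}f_1(g_1)f_2(g_2)f_3(g_3)\le
(2n)^{C_0}\|f_1\|_2\|f_2\|_2\|f_3\|_2 .
\end{equation}
Choose a geodesic word $w_g$ for each $g\in G$. Given $g_i\in B(n)$ with
$g_1g_2g_3=1$, lift the closed path labelled $w_{g_1}w_{g_2}w_{g_3}$. By
slimness and (H), some point of $Y$ is within $r=\delta\log n+\delta+2$ of a
vertex of each of the three lifted sides. Hence $g_i=p_iq_i$, where $p_i$ is
represented by a prefix of $w_{g_i}$, and $a_i=q_ip_{i+1}$ satisfies
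$\ell(a_i)\le2r$. Here subscripts are taken modulo~3.

Put $F_i(p,q)=f_i(pq)$ if $p$ is represented by a prefix of $w_{pq}$, and
$F_i(p,q)=0$ otherwise. Then $\|F_i\|_2^2\le(n+1)\|f_i\|_2^2$. The left hand
side of (\ref{eq:tri}) is at most
\[ \sum_{\ell(a_1),\ell(a_2),\ell(a_3)\le2r}\ \sum_{p_1,p_2,p_3}
F_1(p_1,a_1p_2^{-1})\,F_2(p_2,a_2p_3^{-1})\,F_3(p_3,a_3p_1^{-1}). \]
The inner sum is the trace of a product of three matrices, so is at most the
product $\|F_1\|_2\|F_2\|_2\|F_3\|_2$ of their Hilbert--Schmidt norms. The
outer sum has at most $\lambda^{6r}$ terms. This proves (\ref{eq:tri}).

Now let $f$ be non-negative, symmetric and supported on $B(n)$. Applying
(\ref{eq:tri}) to $f$, $f$ and $f*f$ gives
$\|f*f\|_2\le(4n)^{C_0}\|f\|_2^2$. We iterate this and use the spectral radius
formula:
\begin{equation}\label{eq:rd}
\|f\|_{\rm op}=\lim_{k\to\infty}\|f^{*2^k}\|_2^{2^{-k}}
\le\|f\|_2\prod_{j\ge1}(2^{j+1}n)^{C_02^{-j}}=(8n)^{C_0}\|f\|_2 .
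\end{equation}
An arbitrary $f$ is dominated by the symmetric function
$g\mapsto|f(g)|+|f(g^{-1})|$, and the theorem follows.
\end{proofof}

For the next lemma and the two proofs that follow it, fix $n\ge2$ and
$S\subseteq B(n)$ with $|S|\ge n^{16C_0}$. Let $\mu$ be the uniform probability
measure on $S\cup S^{-1}$, and put
\[ Z=C_G(S),\qquad h=\log|S|,\qquad \varepsilon=\frac{h}{8\log\lambda},\qquad
\beta(g)=\min_{z\in Z}\ell(zg). \]
Note that $\beta(g)\le\ell(g)$, that $\beta(zg)=\beta(g)$ for $z\in Z$, and
that $|\beta(g)-\beta(g')|\le\ell(g^{-1}g')$.

\begin{lemma}\label{lem:random}
If $u$ is the product of $m$ independent elements with law $\mu$, then
$\beta(u)\le\varepsilon m$ with probability at most $2^{-hm/8}$.
\end{lemma}

\begin{proof}
By (\ref{eq:rd}), $\|\mu\|_{\rm op}\le(8n)^{C_0}|S|^{-1/2}\le2^{-h/4}$.
Kesten's theorem~\cite{Kesten} says that the spectral radius of a symmetric
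random walk on a group is unchanged by factoring out an amenable normal
subgroup. We apply it to the central subgroup $Z\cap\langle S\rangle$ of
$\langle S\rangle$. It shows that $u$ lies in any given coset $Zg$ with
probability at most $2^{-hm/4}$. The event $\beta(u)\le\varepsilon m$ is
covered by at most $\lambda^{\varepsilon m}=2^{hm/8}$ such cosets.
\end{proof}

To prove Theorem~\ref{thm:cent}, we lift the commutator of a long random
product with an element $v\in Z$. The two long sides of the lift are close
together at most values of $\beta$, and a single place where they are close
leaves few possibilities for $v$.

\medskip
\begin{proofof}{Theorem~\ref{thm:cent}}
Let $V$ be a finite non-empty subset of $Z$, and let $R=\max_{v\in V}|v|$. Put
\[ L=\lceil2+n/\varepsilon\rceil,\qquad T=80\delta L,\qquad r=r(T). \]
Take $m$ large in terms of all of these, and put
$H=\lfloor\varepsilon m\rfloor$. By Lemma~\ref{lem:random}, there is
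$u\in\langle S\rangle$ with $|u|\le nm$ and $\beta(u)>H$. Let
$1=g_0,g_1,\dots,g_N=u$ be a geodesic in the Cayley graph. Since $m$ is large,
$N+1\le LH$. For $t=1,\dots,H$, define
\[ I_t=\{i:|\beta(g_i)-t|\le r\},\qquad
V_t=\{g_iag_j^{-1}:i,j\in I_t,\ \ell(a)\le2r\}. \]

{\em Step 1. Each $v\in V$ lies in $V_t$ for at least $3H/4$ values of $t$.}
Since $uv=vu$, the paths $g_0,\dots,g_N$ and $vg_0,\dots,vg_N$ are opposite
sides of a quadrilateral whose other two sides have length at most $R$. Lift
this closed path, and let $x_i$ and $x_i'$ be the lifts of $g_i$ and $vg_i$.

For a vertex $y$ of $Y$, let $\hat\beta(y)$ be the minimum of
$\beta(g)+d(x,y)$, taken over the vertices $g$ of the closed path and their
lifts $x$. The function $\hat\beta$ is integer valued and 1-Lipschitz. By
Proposition~\ref{prop:lift}(2), we have
$\hat\beta(x_i)=\hat\beta(x_i')=\beta(g_i)$. So a geodesic $\gamma$ from $x_0$
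to $x_N$ contains distinct vertices $y_1,\dots,y_H$ with $\hat\beta(y_t)=t$.

Apply Lemma~\ref{lem:most} to each of the two paths into which $x_0$ and $x_N$
divide the lift. A vertex of $\gamma$ within $r$ of a lifted short side is
within $R+r$ of an end of $\gamma$. Hence, with at most
\[ 18\delta\big((N+2R)/T+2\big)+2(R+r+1) \]
exceptions, every vertex of $\gamma$ is within $r$ both of some $x_i$ and of
some $x_j'$. Since $18\delta N/T\le9H/40$ and $m$ is large, there are at most
$H/4$ exceptions. If $y_t$ is not one of them, then the corresponding $i$ and
$j$ lie in $I_t$, and $\ell(g_i^{-1}vg_j)\le2r$. Thus $v\in V_t$.

{\em Step 2. Counting.}
We have $\sum_t|I_t|\le(2r+1)(N+1)\le(2r+1)LH$. So at most $H/4$ values of $t$
have $|I_t|>4(2r+1)L$. For the other values,
$|V_t|\le16(2r+1)^2L^2\lambda^{2r}$, and by Step~1 each $v\in V$ lies in $V_t$
for at least $H/2$ of them. Therefore
\[ |V|\le32(2r+1)^2L^2\lambda^{2r}. \]
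This bound does not depend on $V$, so it holds for $|Z|$. Since $r=O(\log L)$
and $2\le L\le3+8(\log\lambda)n/h$, it is at most $(2+n/h)^C$ for a constant
$C\ge16C_0$ that depends only on $G$ and $X$.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:free}}
In this proof, implied constants may depend on $S$ and $n$, but not on $m$.
Choose $s_1,\dots,s_{2m},t_1,\dots,t_{2m}$ independently with law $\mu$, and
put $a=s_1\cdots s_{2m}$ and $b=t_1\cdots t_{2m}$. A reduced word $f$ of length
$k$ in $a^{\pm1},b^{\pm1}$ expands to a sequence of $2mk$ {\em syllables}
$s_i^{\pm1},t_i^{\pm1}$. Spelling each syllable by a word of length at most
$n$, we obtain a path $p_f$ in the Cayley graph from $1$ to $f$.

{\em Step 1. Choosing $a$ and $b$.}
A {\em block} is a sequence of $j\le2m$ consecutive syllables in some reduced
word. The syllables of a block are independent with law $\mu$, and there are at
most $24m$ blocks for each $j$. For a suitable $j_0=O(\log m)$ we have
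$24m\sum_{j\ge j_0}2^{-hj/8}<1$. By Lemma~\ref{lem:random}, we can therefore
choose the $s_i$ and $t_i$ so that the product $g$ of every block of $j$
syllables satisfies
\begin{equation}\label{eq:block}
\ell(g)\ge\varepsilon(j-j_0).
\end{equation}

{\em Step 2. If $m$ is large then, in any lift of any closed path containing a
translate of $p_f$, the ends of $p_f$ lift to vertices at distance at least
$2k$.}
Let $y_i$ be the lifted vertex reached after $im$ syllables, for
$0\le i\le2k$. By (\ref{eq:block}),
$d(y_i,y_{i+1})\ge\varepsilon m-O(\log m)$.

By (H), every point of a geodesic $[y_{i-1},y_{i+1}]$ is within $O(\log m)$ of
a lifted syllable endpoint between $y_{i-1}$ and $y_{i+1}$. By connectedness,
some point $y$ of the geodesic is within $O(\log m)$ of two such endpoints $z$
and $z'$, with $z$ no later and $z'$ no earlier than $y_i$. By
(\ref{eq:block}), the block from $z$ to $z'$ has $O(\log m)$ syllables. Hence
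$(y_{i-1}|y_{i+1})_{y_i}\le d(y,y_i)\le\kappa$, for some $\kappa=O(\log m)$
that does not depend on $f$, $i$ or the lift.

Fix $m$ so large that all the distances $d(y_i,y_{i+1})$ are at least
$2\kappa+2\delta+1$. We claim that $(y_0|y_{i+1})_{y_i}\le\kappa+\delta$ for
all $i$. This is clear for $i=0$. If it holds for $i-1$, then
\[ (y_0|y_{i-1})_{y_i}=d(y_{i-1},y_i)-(y_0|y_i)_{y_{i-1}}>\kappa+\delta, \]
and the inequality for Gromov products gives it for $i$. It follows that
$d(y_0,y_{i+1})\ge d(y_0,y_i)+1$, which completes Step~2.

Closing up $p_f$ with a geodesic of the Cayley graph, we see that $f$
represents an element of word length at least $2k$. So $F=\langle a,b\rangle$
is free of rank two and undistorted.

{\em Step 3. $F$ is Morse.}
It is enough to consider edge paths $q$, with ends in $F$, in which a subpath
whose ends are at distance $D'$ has length at most $KD'+K$, for a given integer
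$K$. Put $J=2mn$, $T=9\delta(K+1)J$ and $r=r(T)$. Choose an integer
\[ D>J+\max\{|g|:\ell(g)\le2r\}. \]
Let $q'$ be a maximal subpath of $q$ whose vertices are all at distance at
least $D$ from $F$, and let $N$ be its length. We need only bound $N$ in terms
of $K$.

Join the ends of $q'$ to elements $f_1,f_2\in F$ by paths of length $D$. Write
$f_1^{-1}f_2$ as a reduced word $f$, of length $k$. Then $p_f$ has length at
most $Jk$, and $N\le K(Jk+2D)+K$. Lift the closed path formed by $f_1p_f$, $q'$
and the two joining paths. Let $\gamma$ be a geodesic between the lifts of
$f_1$ and $f_2$. By Step~2 it has at least $2k$ vertices.

Every vertex of $f_1p_f$ is within $J$ of $F$. So, by the choice of $D$, no
vertex of $\gamma$ is within $r$ of the lifts of both $f_1p_f$ and $q'$. A
vertex within $r$ of a lifted joining path is within $D+r$ of an end of
$\gamma$. Two applications of Lemma~\ref{lem:most} now give
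\[ 2k\le9\delta\big((Jk+N+2D)/T+4\big)+2(D+r+1)\le k+C', \]
where $C'$ does not depend on $q$ or $q'$. So $k$, and hence $N$, is bounded.
\end{proofof}

\begin{proofof}{Corollary~\ref{cor:tits}}
By Gromov's theorem~\cite{Gromov}, $|B(n)|\ge n^C$ for some $n\ge2$. So
Theorem~\ref{thm:free} applies to $G$, which consequently has exponential
growth.

Let $N$ be a normal subgroup that contains no free subgroup of the required
kind. By Theorem~\ref{thm:free}, $|N\cap B(n)|<n^C$ for all $n\ge2$. Let $V$ be
a finite subset of $N$. As $g$ ranges over $B(n)$, the tuple
$(gvg^{-1})_{v\in V}$ takes only polynomially many values, and if $g$ and $g'$
give the same value then $g^{-1}g'$ centralises $V$. So, for large $n$, the set
$V$ commutes with a subset of $B(2n)$ of size at least $\alpha^n$, where
$\alpha>1$ does not depend on $V$. Theorem~\ref{thm:cent} bounds $|V|$
independently of $V$, so $N$ is finite.
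\end{proofof}

\section{A group with large finite centralisers}
\label{sec:with}

We now prove Theorem~\ref{thm:sharp}. The group will have a Dehn-like algorithm
with infinitely many rules, and we first give conditions under which finitely
many rules can simulate it. As in the treatment of nilpotent groups
in~\cite{GS}, long words are compressed to positional notation. We then use the
length saved to pay for computation.

\begin{proposition}\label{prop:fuel}
Let $\mathcal Q$ be a possibly infinite set of rules over a finite alphabet
$\Sigma$, and let $\mathcal U$ be the set of subwords of the sides of its
rules. Suppose that certain binary strings are designated as {\em codes}, each
describing one word over $\Sigma$, and that, for some constant $c$,
\begin{enumerate}
\item[(1)] each rule $u\to v$ satisfies $|v|<|u|$ and $|v|\le c|u|^{1/2}$;
\item[(2)] each $u\in\mathcal U$ has a code $\hat u$ of length at most
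$c\log(|u|+2)$; and
\item[(3)] a non-deterministic Turing machine, running in linear space and
polynomial time, can verify that three given strings are codes of words
$u$, $v$ and $uv$, and that two given strings are codes of the left and right
hand sides of a rule.
\end{enumerate}
Then, for any $X\subseteq\Sigma$, the set of words over $X$ that $\mathcal Q$
reduces to the empty word $\epsilon$ is growing context-sensitive.
\end{proposition}

\begin{proof}
It is enough to define the same language by finitely many rules that strictly
reduce weight, for some assignment of positive integer weights to the letters
(compare~\cite{BL}). Indeed, replacing each letter $z$ of weight $k$ by
$z\diamond^{k-1}$, with $\diamond$ a new letter, makes such rules
length-reducing. They then define a growing context-sensitive language,
by~\cite[Theorem~3]{HRS}, and this class is closed under inverse
homomorphisms~\cite{BL}.

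A {\em token} is a code enclosed in brackets, written in a new alphabet of
{\em machine letters}. We write $\langle u\rangle$ for the token of $\hat u$.
By (3), there is a finite rewriting system $\mathcal T$ on machine letters, not
length-reducing, that can carry out the {\em operations}
\[ \langle u\rangle\langle v\rangle\to\langle uv\rangle,\qquad
\langle uv\rangle\to\langle u\rangle\langle v\rangle,\qquad
\langle u\rangle\to\langle v\rangle\ \mbox{ for }(u\to v)\in\mathcal Q . \]
An operation starts by changing the left bracket of a token into the head of a
Turing machine. If the next token is needed, the head claims it by altering its
left bracket. The head guesses and verifies the output codes in its own work
area, which it enlarges by inserting letters. It then replaces the work area by
the output tokens, writing the left bracket of each last. Thus different
operations cannot interfere with each other. For words in $\mathcal U$ of
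length at most $N$, an operation can be completed with a work area of length
$O(\log N)$ in $(\log N)^{O(1)}$ steps.

Introduce one more letter $f$, which we call {\em fuel}. Give weight $\phi$ to
the letters of $\Sigma$ and weight 1 to all others. By (2), we can choose
$\phi$ so that $\phi|u|>\lceil|u|^{3/4}\rceil+|\langle u\rangle|$ for all
non-empty $u\in\mathcal U$. Let $k$ exceed the lengths of the right hand sides
of $\mathcal T$. For integers $K$ and $N_0$ to be chosen, take the following
weight-reducing rules:
\begin{enumerate}
\item[(a)] $f^k\alpha\to\alpha'$, for each rule $\alpha\to\alpha'$ of
$\mathcal T$;
\item[(b)] $f\to\epsilon$, and $f^{K+1}z\to zf^K$ and $zf^{K+1}\to f^Kz$ for
each machine letter $z$;
\item[(c)] $u\to f^{\lceil|u|^{3/4}\rceil}\langle u\rangle$ for
$u\in\mathcal U$ with $1\le|u|\le N_0$, and the rules $u\to v$ of $\mathcal Q$
with $|u|\le N_0$;
\item[(d)] $f^\phi\langle x\rangle\to x$ for letters $x\in\mathcal U$, and
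$\langle\epsilon\rangle\to\epsilon$.
\end{enumerate}

These rules accept no extra words. To see this, decode each word in a
derivation by deleting the fuel and replacing each token by the word it
describes. Decode a work area as its input until its verification succeeds, and
as its remaining output afterwards. The decoded word changes only by rules of
$\mathcal Q$.

It remains to simulate a rule $u\to v$ of $\mathcal Q$ with $|u|>N_0$. By (b),
a stock of $F$ fuel letters can be moved across $s$ machine letters so that at
least $F(1+1/K)^{-s}-K(K+1)$ of them arrive. Choose $K$ so that
$(1+1/K)^s\le N^{1/40}$ whenever $N\ge2$ and $s$ is the length of a work area
for words of length at most $N$. Put $E=N^{1/20}$. If $N_0$ is large and
$N>N_0$, then the following hold for tokens of words of length at most $N$.
\begin{enumerate}
\item[(i)] A stock of $F\ge E$ fuel letters can be moved across a token so that
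at least $F/E$ arrive.
\item[(ii)] At most $E$ fuel letters, standing immediately to the left of the
tokens, suffice for any one operation, or for replacing
$\langle v'\rangle\langle x\rangle$ by $\langle v'\rangle x$.
\end{enumerate}
For (ii), we deliver the fuel separately for each step and discard any surplus.

We claim that every $u\in\mathcal U$ of length $N\ge1$ can be rewritten as
$f^F\langle u\rangle$ with $F\ge N^{3/4}$. For $N\le N_0$, use (c). Otherwise,
cut $u$ into $q=\lfloor N^{1/2}\rfloor$ subwords, each of length at least $q$,
and rewrite them by induction, from left to right. After rewriting each subword
other than the first, move its fuel to the left of the preceding token and
merge the two tokens. By (i) and (ii), we finish with at least
$(q-1)(q^{3/4}/E-E)$ fuel letters. This is asymptotic to $N^{33/40}$, so
exceeds $N^{3/4}$ if $N_0$ is large. The claim follows.

Given a rule $u\to v$ with $N=|u|>N_0$, we now rewrite $u$ as
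$f^F\langle u\rangle$, change the token to $\langle v\rangle$, and split off
and write out the letters of $v$ one at a time from the right. By (1), this
uses at most $E(1+2cN^{1/2})<N^{3/4}$ fuel letters, again if $N_0$ is large.
Deleting $\langle\epsilon\rangle$ and the unused fuel leaves $v$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:sharp}}
Let $M$ range over the powers of 2 that are at least 8, and let
$P_M=F(x,y)\times\langle z\mid z^M\rangle$. For $e\in\{x,y,z\}$, put
\[ w_e=e\,a^{M+1}e\,a^{M+2}\cdots e\,a^{2M}e,\qquad w_{e^{-1}}=w_e^{-1}. \]
We suppress the dependence of these words on $M$. Their length is
$(3M^2+3M+2)/2$, which lies strictly between $12M+6$ and $2M^2$. Let
\[ G=\langle\,a,x,y,z\mid w_z^M,\ [w_x,w_z],\ [w_y,w_z]\ \ (M=8,16,32,\dots)
\,\rangle, \]
and let $X=\{a,x,y,z\}^{\pm1}$.

{\em Step 1. Small cancellation.}
Let $\Gamma_M$ be the Cayley graph of $P_M$, with each $e$-edge subdivided and
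labelled $w_e$, and let $\Gamma$ be the disjoint union of the $\Gamma_M$. The
labelling is reduced, and $G$ is the group defined by the labels of the closed
paths in $\Gamma$. We use graphical small cancellation theory, as
in~\cite{Gruber,GruberSisto}. A {\em piece} is a path whose label occurs in two
places not related by a label-preserving automorphism of $\Gamma$.

The label of a reduced path that contains a complete run $a^{\pm i}$, together
with the letters on both sides, determines $M$ and determines the path up to
the action of $P_M$. So reduced pieces in $\Gamma_M$ have length at most
$4M+2$. Simple closed paths in $\Gamma_M$ contain at least four subdivided
edges, so have length greater than $6M^2>6(4M+2)$. Thus $\Gamma$ satisfies the
condition $Gr'(1/6)$, which has two consequences.

First, each $\Gamma_M$ embeds in the Cayley graph of
$G$~\cite[Lemma~2.15]{GruberSisto}. So $e\mapsto w_e$ defines an embedding of
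$P_M$ in $G$.

Second, a word representing the identity has a van Kampen diagram whose faces
are labelled by simple closed paths of $\Gamma$ and whose interior arcs are
pieces; see \cite[Lemma~2.13]{Gruber} and~\cite[Section~2.3]{GruberSisto}. By
Greendlinger's lemma~\cite[V.4]{LS}, an extremal disc of this diagram either is
a single face, or has two faces with one exterior arc and at most three
interior arcs. In the latter case, one of the two exterior arcs is a subpath of
the based boundary path. Hence every non-empty freely reduced word representing
the identity has a subword $s$ such that $sp$ labels a simple closed path in
some $\Gamma_M$, for a word $p$ with $|p|\le12M+6$.

{\em Step 2. The rules.}
Let $\Sigma=X\cup\{b,b',t\}$. For $0<j<M$, define the {\em register}
$R(j)=b\,t^{M+j}b'$, and put $R(0)=\epsilon$. The argument $j$ is read modulo
$M$. A non-empty register determines both $M$ and $j$, and we regard it as
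representing $w_z^j$. Let $\mathcal Q$ consist of the free cancellations over
$X$, together with the following rules for each $M$:
\begin{enumerate}
\item[(Q1)] $R(i)\,w_z^{\pm1}R(j)\to R(i\pm1+j)$;
\item[(Q2)] $R(i)\,w_e\,R(j)\,w_e^{-1}R(k)\to R(i+j+k)$, for
$e\in\{x,y\}^{\pm1}$;
\item[(Q3)] $\alpha\,m\,\beta\to p^{-1}$, whenever
$w_ew_{e'}=\beta p\alpha$ as words, with $e,e'\in\{x,y,z\}^{\pm1}$ and
$|p|\le12M+6$, and
\[ m=R(j_0)w_{d_1}R(j_1)\cdots w_{d_r}R(j_r),\qquad
r\le2,\quad d_i\in\{x,y\}^{\pm1}, \]
where $z^{j_0}d_1z^{j_1}\cdots d_rz^{j_r}=(ee')^{-1}$ in $P_M$.
\end{enumerate}
Every word derived from a word over $X$ is a product of letters of $X$ and
complete registers, and each rule preserves its value in $G$. So only words
representing the identity reduce to $\epsilon$.

Conversely, let $s$ and $p$ be as in Step~1. The path $p$ is shorter than a
subdivided edge, so lies within two consecutive subdivided edges of the closed
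path. Hence $w_ew_{e'}=\beta p\alpha$ and
$s=\alpha\,w_{e_1}\cdots w_{e_k}\beta$, where $e_1\cdots e_kee'=1$ in $P_M$.
Rules (Q1) and (Q2) absorb the words $w_z^{\pm1}$ into registers and freely
reduce the projection to $F(x,y)$. So they reduce $w_{e_1}\cdots w_{e_k}$ to a
word $m$ as in (Q3), and (Q3) completes a reduction of $s$ to the shorter word
$p^{-1}$. By induction on length, every word over $X$ that represents the
identity reduces to $\epsilon$.

{\em Step 3. The hypotheses of Proposition~\ref{prop:fuel}.}
In (Q1)--(Q3), the left hand side is at least as long as $w_z$, and the right
hand side has length at most $12M+6$. This gives (1).

Call a word $e\,a^ie\,a^{i+1}\cdots e\,a^j$ with $e\in\{x,y,z\}$ and
$1\le i\le j$, or the inverse of such a word, a {\em staircase}. There is a
constant $c_0$ such that each word of $\mathcal U$ is a product of at most
$c_0$ staircases and powers of letters. As codes we take lists of at most $c_0$
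such factors, with their integer parameters in binary. This gives (2).

Equality of the words described by two lists of bounded length can be tested by
a bounded number of additions and comparisons. One cancels from the left, a run
at a time, except that two staircases which are in step are cancelled until one
of them is exhausted. Also, a rule $u\to v$ is specified by a bounded number of
integers of size $O(|u|)$. From these, a bounded number of arithmetic
operations check its conditions and produce lists for its two sides. The
machine can guess these integers, so (3) holds. Hence $G$ is a \GCS\ group.

{\em Step 4. Centralisers.}
Given $1\le h\le n/128$, take the largest $M$ with $2M^2h\le n$. Then $M\ge8$
and $M>(n/8h)^{1/2}$. Let $S$ be the set of products of $h$ factors, each equal
to $w_x$ or $w_y$. Since $P_M$ embeds in $G$, the set $S\subseteq B(n)$ has
$2^h$ elements, and it commutes with the element $w_z$, which has order $M$.
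\end{proofof}

\end{document}
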